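\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Pointwise estimates and the optimal range of the regularizing effect\\ of absorption in elliptic problems with Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $-\dv a(x,Du)+b(x,u)=\mu$, where $a$ has Orlicz growth and $b(x,u)\sgn u\ge m(|u|)$ for an arbitrary increasing homeomorphism $m$ of $[0,\infty)$. Up to a local term, $m(|u|)$ is dominated pointwise by the Hardy--Littlewood maximal function of $\mu$. For H\"older coefficients and $|b|\approx m(|u|)$, the same holds for an optimal function of $|Du|$, which gives Lorentz--Morrey gradient regularity for all values of the parameters. For measurable coefficients we prove such regularity, without any monotonicity, in a range that contains the one found by Chlebicka and is sharp up to an endpoint for power growth.
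\end{abstract}

\section{Introduction}

An absorption term can make solutions of an elliptic equation with rough data more regular than the principal part alone would allow. This has been understood in Lebesgue spaces since \cite{BS,BGV,Cirmi}. We consider solutions obtained as limits of approximations (SOLA) to
\begin{equation}\label{eq}
-\dv a(x,Du)+b(x,u)=\mu\quad\text{in }\Omega\subset\R^n,
\end{equation}
the model being
\begin{equation}\label{model}
-\dv\Big(\omega_1(x)\frac{G'(|Du|)}{|Du|}Du\Big)+\omega_2(x)\,m(|u|)\sgn u=\mu
\end{equation}
with $\omega_1,\omega_2$ bounded and bounded away from zero. Our purpose is to show that the effect of absorption is a pointwise phenomenon, and to find how far it reaches in the Lorentz--Morrey scale $L^\theta(\gamma,q)$ (see Appendix~\ref{app:spaces}). For an increasing $C^1$ function $f$, the infimum and supremum of $tf'(t)/f(t)$ are denoted by $i_f$ and $s_f$.

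\medskip
\textbf{Known results.} For $b\equiv0$, Lorentz--Morrey estimates are due to Mingione \cite{Min} for $p$-growth and to Chlebicka \cite{C1} for Orlicz growth. Di Castro and Palatucci \cite{DP} treated power-type absorption. The closest result to ours is \cite[Theorem 4]{C2}. With $M'=m$ and $g_m=m\circ M^{-1}\circ G$, it states that
\begin{equation}\label{impl}
\mu\in L^\theta(\gamma,q)\quad\Longrightarrow\quad g_m(|Du|)\in L^\theta(\gamma,q)\qquad\text{locally in }\Omega.
\end{equation}
There $a$ is strongly monotone, $G'$ and $m$ are convex and doubling, $m$ grows essentially faster than $G'$, and
\begin{equation}\label{old}
2\le i_G\le\theta\le n,\qquad 1<\gamma\le\frac{\theta i_G}{\theta s_G-\theta+i_G},\qquad \gamma<\frac{i_m+1}{s_m}\cdot\frac{i_G}{s_G}.
\end{equation}

For equations without absorption, the gradient can be estimated pointwise by potentials of $\mu$; see \cite{KuMi,NP,DZ} for $p$-growth and \cite{Bar,LZ} for parts of the Orlicz range. For autonomous fields with $p$-growth, De Filippis, Kuusi and Mingione \cite{DKM} recently proved that $\mu\in L^\gamma$ implies $a(Du)\in W^{1,\gamma}$ for $1<\gamma<2+\sigma_0$, and pointed out that this fails for large $\gamma$.

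\medskip
\textbf{Main results.} Define $h:[0,\infty)\to[0,\infty)$ by
\begin{equation}\label{h}
h=\Psi^{-1}\circ G,\qquad\text{where}\quad\Psi(\la)=\la\,m^{-1}(\la).
\end{equation}
For doubling $m$ we have $h\approx g_m$. For \eqref{model} with H\"older continuous $\omega_1$, in both the degenerate and the singular case, we prove that
\begin{equation}\label{intro:pt}
h(|Du(x)|)\le c\,\MM_R\mu(x)+\text{a local term}\qquad\text{for a.e. }x,
\end{equation}
where $\MM_R$ is the truncated maximal operator. The constant does not depend on $m$, which may be sublinear or exponential. Hence \eqref{impl}, with $h$ in place of $g_m$, holds for all $1<\gamma<\infty$, $0\le\theta\le n$ and $0<q\le\infty$.

For measurable coefficients we replace \eqref{old} by
\begin{equation}\label{new}
1<i_G,\qquad 1<\gamma<1+\frac1{s_m},\qquad \gamma\,\frac{s_Gs_m}{s_m+1}\le\theta\le n.
\end{equation}
We need no monotonicity of $a$ or $b$, no convexity of $G'$ or $m$, and no relation between $m$ and $G$. For instance, if $G(t)=t^2+t^3$ and $m(t)=t^3$, then \eqref{old} is void, while \eqref{new} reads $1<\gamma<4/3$, $9\gamma/4\le\theta\le n$. For power growth neither threshold in \eqref{new} can be moved. If also $|b|\lesssim m(|u|)$, the range extends slightly beyond $\gamma=1+1/s_m$.

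\medskip
\textbf{Relation to interpolation.} In \cite{DP,C2}, implication \eqref{impl} is read as a nonlinear Gagliardo--Nirenberg inequality. In the same way, \eqref{intro:pt} corresponds to the pointwise inequalities $|Du|^2\lesssim\MM u\cdot\MM(D^2u)$ of \cite{Kal,MS}; see \cite{Cas} for versions with $\Delta u$. In \eqref{intro:pt}, however, the maximal operator acts only on the datum, and only once. No second-order estimate is used, so the obstruction noted in \cite{DKM} does not arise.

\medskip
\textbf{Methods.} The proofs in \cite{DP,C2} compare $u$ with solutions of a homogeneous problem. We follow instead the flux on $\{|u|>k\}$ along shrinking balls. The classical truncation estimates \cite{BG,B6} show that the flux has higher integrability, and absorption makes $\{|u|>k\}$ occupy a small part of the ball. Together these facts let a bound on the flux pass to the half ball \emph{without raising the level $k$} (Lemma~\ref{lem:step}). The scheme descends from the iterations of De Giorgi and of Kilpel\"ainen and Mal\'y \cite{KM}, in which the levels increase, and its outcome is akin to nondegeneracy in the obstacle problem \cite{Caf}. Reducing Lorentz--Morrey bounds to level sets of maximal functions is an idea of \cite{Min}.

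\medskip
\textbf{Organization of the paper.} Section~\ref{sec:res} contains the assumptions and statements, and Section~\ref{sec:pre} the setting. The main work is done in Section~\ref{sec:aux}. The theorems are deduced in Section~\ref{sec:proofs}. The Appendix lists the classical tools.

\section{The results}\label{sec:res}

Throughout, $\Omega\subset\R^n$ is open, $n\ge2$, and $\mu$ is a signed Radon measure on $\Omega$. Balls are open and $tB$ is the concentric dilate of $B$. We put
\[
\mu_B=\frac{|\mu|(B)}{|B|},\qquad \MM_R\mu(x)=\sup_{0<r\le R}\mu_{B_r(x)},\qquad\MM=\MM_\infty,
\]
and identify functions with measures.

\medskip
\noindent\textbf{Assumption (A).} The function $G\in C^1[0,\infty)$ is convex, vanishes exactly at $0$, and $1<i_G\le s_G<\infty$. We write $g(t)=G(t)/t$, so that $g\approx G'$. The function $m$ is an increasing homeomorphism of $[0,\infty)$. The Carath\'eodory functions $a,b$ satisfy, with $\nu,L>0$,
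\[
a(x,\xi)\cdot\xi\ge\nu G(|\xi|),\qquad|a(x,\xi)|\le Lg(|\xi|),\qquad b(x,\sigma)\sgn\sigma\ge m(|\sigma|).
\]

Assumption (A) is always in force. The next two are used only where indicated.

\medskip
\noindent\textbf{Assumption (B).} $|b(x,\sigma)|\le L\,m(|\sigma|)$.

\medskip
\noindent\textbf{Assumption (R).} We have
\[
(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')\ge\nu V(\xi,\xi'),\qquad V(\xi,\xi'):=\frac{g(|\xi|+|\xi'|)}{|\xi|+|\xi'|}|\xi-\xi'|^2.
\]
Moreover, there is $\alpha\in(0,1]$ such that every weak solution $v\in W^{1,G}(B)$ of $\dv a(x,Dv)=0$ in a ball $B\Subset\Omega$ is in $C^1(B)$ and satisfies
\begin{equation}\label{osc}
\operatorname*{osc}_{\zeta B}Dv\le L\zeta^\alpha\sup_B|Dv|\qquad\text{for }0<\zeta<1.
\end{equation}

The operator in \eqref{model} satisfies (R) if $G\in C^2(0,\infty)$, $0<i_{G'}\le s_{G'}<\infty$, and $\omega_1$ is either constant or H\"older continuous on a bounded $\Omega$. Indeed, \eqref{osc} is then Lieberman's interior $C^{1,\alpha}$ estimate \cite{Lie}, in the form of \cite[Theorem 1.1]{Ant}, applied after rescaling to $B=B_1$, $v(0)=0$, $\sup|Dv|=1$ and $G'(1)=1$.

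By \emph{data} we mean $n,\nu,L,i_G,s_G$, together with $\alpha$ when (R) is assumed. Unless stated otherwise, constants $c$ depend only on the data. In particular they do not depend on $m$. We use $h,\Psi$ from \eqref{h} and write
\[
\tau=h^{-1},\qquad\av{f}_B=g^{-1}\Big(\fint_Bg(|f|)\,dx\Big).
\]
In Theorems~\ref{t:u}--\ref{t:LM}, $u$ is a local SOLA to \eqref{eq} (Definition~\ref{def:sola}).

\begin{theo}[Pointwise estimate of the absorption]\label{t:u}
For a.e.\ $x\in\Omega$ and every $B_R(x)\Subset\Omega$,
\[
m(|u(x)|)\le c\,\MM_R\mu(x)+\frac cR\fint_{B_R(x)}g(|Du|)\,dy.
\]
Under {\rm(B)}, the same bound holds for $\MM_{R/2}\big(b(\cdot,u)\big)(x)$.
\end{theo}

\begin{theo}[Pointwise estimate of the gradient]\label{t:Du}
Assume {\rm(B)} and {\rm(R)}. For a.e.\ $x\in\Omega$ and every $B_R(x)\Subset\Omega$,
\[
h(|Du(x)|)\le c\,\MM_R\mu(x)+c\,h\big(\av{Du}_{B_R(x)}\big).
\]
\end{theo}

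To describe the range for measurable coefficients, fix $\gamma_0\ge1$, $\kappa>0$, $K\ge1$ and $\la_*\ge0$ such that
\begin{equation}\label{ind}
K\Psi(y\la)\ge y^{\gamma_0}\Psi(\la),\qquad K\tau(y\la)\ge y^{1/\kappa}\tau(\la)\qquad\text{for all }y\ge1,\ \la>\la_*.
\end{equation}
One may always take $\gamma_0=1$ and $\kappa=s_G$. If $s_m<\infty$, one may take $\gamma_0=1+1/s_m$ and $\kappa=s_G/\gamma_0$. In both cases $K=1$ and $\la_*=0$.

\begin{theo}[Lorentz--Morrey regularity]\label{t:LM}
Let $1<\gamma<\infty$, $0<q\le\infty$ and $0\le\theta\le n$. There is $\chi_0=\chi_0(\text{data})>1$ such that
\[
\mu\in L^\theta(\gamma,q)\quad\Longrightarrow\quad h(|Du|)\in L^\theta(\gamma,q)\qquad\text{locally in }\Omega
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\gamma<\gamma_0$ and $\theta\ge\kappa\gamma$;
\item[(ii)] {\rm(B)} holds, $\gamma<\chi_0\gamma_0$ and $\theta\ge\kappa\gamma$, the last inequality being strict if $\gamma_0=1$;
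\item[(iii)] {\rm(B)} and {\rm(R)} hold.
\end{itemize}
For $B_{2R}\Subset\Omega$ we have
\begin{equation}\label{LM}
\|h(|Du|)\|_{L^\theta(\gamma,q)(B_R)}\le c\|\mu\|_{L^\theta(\gamma,q)(B_{2R})}+cR^{\theta/\gamma}\mathcal E.
\end{equation}
In case {\rm(iii)}, $\mathcal E=h(\av{Du}_{B_{2R}})$ and $c=c(\text{data},\gamma,q)$. In cases {\rm(i)} and {\rm(ii)}, $c$ depends also on $\theta,\gamma_0,\kappa,K$, and
\[
\mathcal E=\la_*+\frac1R\fint_{B_{2R}}g(|Du|)\,dx+h\big(\av{u/R}_{B_{2R}}\big)<\infty.
\]
\end{theo}

Case (i) already contains implication \eqref{impl} of \cite{C2}; see Remark~\ref{r:comp}.

\begin{theo}[Optimality]\label{t:sharp}
Let $G(t)=t^p$ and $m(t)=t^{m_0}$ with $m_0>0$, so that $\gamma_0=1+1/m_0$, $\kappa=p/\gamma_0$ and $h(t)=t^\kappa$. Suppose that $\gamma>\gamma_0$ or $\theta<\kappa\gamma$. Then there is an equation \eqref{eq} satisfying {\rm(A)}, with bounded $\mu$, which has a bounded weak solution such that $h(|Du|)$ is not locally in $L^\theta(\gamma,q)$ for any $q$. The equation can be taken in the form
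\begin{itemize}
\item[(i)] $-\Delta_pu+\omega(x)|u|^{m_0-1}u=\mu$ with $1\le\omega\in L^1$, if $1<p<n$;
\item[(ii)] $-\dv(\mathcal A(x)Du)+|u|^{m_0-1}u=\mu$ with $\mathcal A$ bounded and uniformly elliptic, if $p=2$.
\end{itemize}
\end{theo}

Thus \eqref{impl} holds for all equations of the form (ii) if and only if $2m_0\gamma/(m_0+1)\le\min\{2,\theta\}$. Also, neither (B) nor (R) can be dropped from Theorem~\ref{t:Du}.

\section{Preliminaries}\label{sec:pre}

\subsection{The Orlicz setting}

For $y\ge1$ and $t\ge0$ we have
\begin{equation}\label{doub}
y^{i_G-1}g(t)\le g(yt)\le y^{s_G-1}g(t),\qquad h(yt)\le y^{s_G}h(t),\qquad\tau(yt)\ge y^{1/s_G}\tau(t).
\end{equation}
The last two inequalities follow from $\Psi(y\la)\ge y\Psi(\la)$. Considering separately $z\le\epsilon t$ and $z>\epsilon t$, we get
\begin{equation}\label{young}
g(t)z\le\epsilon G(t)+\epsilon^{1-s_G}G(z)\qquad(t,z\ge0,\ 0<\epsilon\le1).
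\end{equation}
Put $N=n/(i_G-1)$. For balls $B'\subset B$ with radii $r'$ and $r$, \eqref{doub} gives
\begin{equation}\label{means}
\av{f_1+f_2}_B\le c\av{f_1}_B+c\av{f_2}_B,\qquad\av f_{B'}\le(r/r')^N\av f_B.
\end{equation}

We write $P_B(E)=|B\cap E|/|B|$, $n'=n/(n-1)$ and $T_k\sigma=\max\{-k,\min\{k,\sigma\}\}$. If $w$ is finite a.e.\ and all $T_kw$ are in $W^{1,1}_{loc}$, then $Dw$ is the generalized gradient of \cite{B6}, given by $DT_kw=\one_{\{|w|<k\}}Dw$. It vanishes a.e.\ on every level set of $w$. The next lemma is a variant of the Marcinkiewicz estimates of \cite{B6}.

\begin{lem}\label{lem:sob}
Let $B$ be a ball of radius $r$ and let $t_0>0$. Suppose that $w\ge0$ has truncations in $W^{1,1}(B)$, that $P:=P_B(w>0)\le1/2$, and that
\[
\fint_BG(|DT_sw|)\,dx\le\frac sr\,g(t_0)\qquad\text{for all }s\ge rt_0.
\]
Then, for all $s>0$,
\[
P_B(w\ge s)\le c\Big(\frac{g(t_0)}{g(s/r)}\Big)^{n'}\qquad\text{and}\qquad\fint_Bg(|Dw|)\,dx\le cP^{\frac1{ns_G}}g(t_0).
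\]
\end{lem}

\begin{proof}
The first bound is trivial for $s<rt_0$. For $s\ge rt_0$ let $\phi=G(T_sw/r)$, which vanishes on at least half of $B$. The Sobolev inequality and \eqref{young} give
\[
\Big(\fint_B\phi^{n'}\Big)^{1/n'}\le cr\fint_B|D\phi|\le c\fint_Bg(T_sw/r)|DT_sw|\le\frac12\fint_B\phi+c\,\frac sr\,g(t_0).
\]
Hence $G(s/r)P_B(w\ge s)^{1/n'}\le c(s/r)g(t_0)$, which is the first bound.

For $y\ge1$ put $t=g^{-1}(yg(t_0))$, $e=1/(ns_G-1)$ and $s=rty^{-e}$. By \eqref{doub}, $g(s/r)\ge y^{1-e(s_G-1)}g(t_0)\ge g(t_0)$. Since $n'(1-e(s_G-1))=1+e$,
\[
P_B(|Dw|>t)\le P_B(w\ge s)+\frac{s\,g(t_0)}{rG(t)}\le cy^{-1-e}.
\]
Therefore $\fint_Bg(|Dw|)\le g(t_0)\int_0^\infty\min\{P,cy^{-1-e}\}\,dy\le cP^{e/(1+e)}g(t_0)$, and $e/(1+e)=1/(ns_G)$.
\end{proof}

\subsection{The notion of SOLA}

\begin{defi}\label{def:sola}
Let $u$ be finite a.e., with truncations in $W^{1,1}_{loc}(\Omega)$. We call $u$ a \emph{local SOLA} to \eqref{eq} if there are $u_j\in W^{1,G}_{loc}(\Omega)$ and $f_j\in L^1_{loc}(\Omega)$ such that:
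\begin{itemize}
\item $b(\cdot,u_j)\in L^1_{loc}(\Omega)$ and $-\dv a(x,Du_j)+b(x,u_j)=f_j$ in the sense of distributions;
\item $u_j\to u$ and $Du_j\to Du$ a.e., while $g(|Du_j|)\to g(|Du|)$ and $b(\cdot,u_j)\to b(\cdot,u)$ in $L^1_{loc}(\Omega)$;
\item $f_j\to\mu$ weakly-$*$, and $\limsup_j\int_B|f_j|\,dx\le|\mu|(\overline B)$ for every ball $B\Subset\Omega$.
\end{itemize}
\end{defi}

Passing to a subsequence shows that the SOLA of \cite{C2} are included. So are weak solutions with $\mu,b(\cdot,u)\in L^1_{loc}$. We do not ask that $u\in W^{1,1}_{loc}$, which would be unnatural for $i_G$ close to $1$. By mollification, the equation for $u_j$ may be tested with any bounded, compactly supported function in $W^{1,G}$.

\section{Auxiliary results}\label{sec:aux}

In this section $u$ is a local SOLA. For $k\ge0$ and a ball $B\Subset\Omega$ of radius $r$, set
\[
Y(k,B)=\frac1r\fint_Bg(|Du|)\one_{\{|u|>k\}}\,dx,\qquad Z(k,B)=Y(k,B)+\mu_B.
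\]
Both quantities are non-increasing in $k$. Replacing $B$ by a ball $B'\subset B$ of radius $r'$ increases them at most by the factor $(r/r')^{n+1}$.

\subsection{Energy estimates and propagation of the flux bound}

\begin{lem}\label{lem:en}
For $k\ge0$ and $s>0$,
\begin{equation}\label{en}
\frac1s\fint_{B/2}G(|Du|)\one_{\{k<|u|<k+s\}}\,dx+\fint_{B/2}|b(x,u)|\one_{\{|u|>k\}}\,dx\le cZ(k,B).
\end{equation}
Moreover, for $\xi=0$, and under {\rm(B)} for every $\xi\in[-k,k]$,
\begin{equation}\label{cacc}
\fint_{B/2}G(|DT_ku|)\,dx\le c\fint_BG\Big(\frac{|T_ku-\xi|}r\Big)dx+ck\big(Z(k,B)+m(k)\big).
\end{equation}
\end{lem}

\begin{proof}
Take $\eta\in C_c^\infty(\frac34B)$ with $\one_{B/2}\le\eta\le1$ and $|D\eta|\le8/r$. Put $S(\sigma)=s^{-1}(T_{k+s}\sigma-T_k\sigma)$. Test the equation for $u_j$ with $\eta S(u_j)$ and let $j\to\infty$, using Fatou's lemma on the left. This gives
\[
\frac\nu s\int_{\{k<|u|<k+s\}}G(|Du|)\eta+\int|b(x,u)||S(u)|\eta\le\frac{8L}r\int_{B\cap\{|u|>k\}}g(|Du|)+|\mu|(B).
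\]
The first term of \eqref{en} is thus bounded. For the second, let $s\to0$.

Next test with $(T_ku_j-\xi)\eta^{s_G}$. The product $b(x,\sigma)(T_k\sigma-\xi)$ is nonnegative if $\xi=0$ or $|\sigma|>k$. In the remaining case it is at least $-2Lkm(k)$, by (B). In the limit we obtain
\[
\nu\int G(|DT_ku|)\eta^{s_G}\le c\int_Bg(|Du|)\eta^{s_G-1}\frac{|T_ku-\xi|}r+2k|\mu|(B)+2Lkm(k)|B|<\infty.
\]
The set $\{|u|>k\}$ contributes at most $ckY(k,B)|B|$ to the integral on the right. On $\{|u|\le k\}$ we use \eqref{young} with $\epsilon\eta$ in place of $\epsilon$, and absorb.
\end{proof}

Applying \eqref{en} and Lemma~\ref{lem:sob} to $(|u|-k)_+$ with large $k$, we see that $g(|u|)\in L^1_{loc}(\Omega)$. So $\mathcal E$ in Theorem~\ref{t:LM} is finite. The next lemma is the core of the paper.

\begin{lem}\label{lem:step}
There are $\ve,\delta\in(0,2^{-n-1}]$, depending only on the data, with the following property. Let $\la>0$, $Y(k,B)\le\ve\la$ and $\mu_B\le\ve\la$. Suppose that either
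\begin{itemize}
\item[(a)] $m(k)\ge\la$ and $l=k$, or
\item[(b)] $P_B(|u|>k)\le\delta$ and $l=k+rg^{-1}(r\la)$.
\end{itemize}
Then $Y(l,B/2)\le\ve\la$ and $P_{B/2}(|u|>l)\le\delta$.
\end{lem}

\begin{proof}
For every $k'\ge k$ we have $Z(k',B)\le2\ve\la$. By \eqref{en}, Lemma~\ref{lem:sob} applies on $B/2$ to $(|u|-k')_+$ with $g(t_0)=c\ve r\la$, as soon as $P_{B/2}(|u|>k')\le1/2$. In particular,
\[
P_{B/2}(|u|>l)\le\delta\quad\Longrightarrow\quad Y(l,B/2)\le c\,\delta^{\frac1{ns_G}}\ve\la.
\]
Fix $\delta$, independently of $\ve$, so that $c\delta^{1/(ns_G)}\le1$. It remains to bound the density.

In case (a), the second term of \eqref{en} gives $\la P_{B/2}(|u|>k)\le c\ve\la$. In case (b) we have $P_{B/2}(|u|>k)\le2^n\delta\le1/2$. The first estimate of Lemma~\ref{lem:sob}, with $k'=k$ and $s=rg^{-1}(r\la)$, then gives $P_{B/2}(|u|>l)\le c\ve^{n'}$. In both cases it suffices to take $\ve$ small.
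\end{proof}

From now on $\ve$ and $\delta$ are these constants.

\begin{coro}\label{cor}
Let $B_R(x)\Subset\Omega$ and $m(k)\ge\la>0$. If $Y(k,B_R(x))\le\ve\la$ and $\MM_R\mu(x)\le\ve\la$, then
\[
Z(k,B_r(x))\le c\la\qquad\text{for all }0<r\le R.
\]
If in addition $u$ is approximately continuous at $x$, then $|u(x)|\le k$.
\end{coro}

\begin{proof}
Iterate Lemma~\ref{lem:step}(a). On each ball $B=B_{2^{-i}R}(x)$, $i\ge1$, we get $Y(k,B)\le\ve\la$ and $P_B(|u|>k)\le\delta<1$. Both claims follow.
\end{proof}

\subsection{Preliminary Lorentz estimates}

Let $B\Subset\Omega$ have radius $\rho$, and let $\la_0>0$ satisfy
\begin{equation}\label{start}
Y(m^{-1}(\la_0),B)\le\ve\la_0,\qquad\mu_B\le\ve\la_0.
\end{equation}
Define on $\R^n$ the lower semicontinuous function
\[
F=\max\{A\la_0,\ \ve^{-1}\MM(\one_B\mu)\}.
\]
By the weak $(1,1)$ inequality we can fix $A=A(n)\ge4^{n+1}$ so that $|\{F>A\la_0\}|<24^{-n}|B|$.

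\begin{lem}\label{lem:layer}
Assume \eqref{start} and put $k_1=m^{-1}(A\la_0)$. Then $m(|u|)\le F$ a.e.\ in $B/2$, and for $k\ge k_1$,
\[
\int_{(B/4)\cap\{k_1<|u|<k\}}G(|Du|)\,dx\le c\int_B\Psi(\min\{F,m(k)\})\,dx.
\]
\end{lem}

\begin{proof}
For $t\ge k_1$ consider the open set $O_t=\{F>m(t)\}$. If $x\in(B/2)\setminus O_t$, then $\MM_{\rho/2}\mu(x)\le\ve m(t)$ and $Y(t,B_{\rho/2}(x))\le2^{n+1}\ve\la_0\le\ve m(t)$. Corollary~\ref{cor} gives
\begin{equation}\label{good}
Z(t,B_r(x))\le c\,m(t)\qquad\text{for }x\in(B/2)\setminus O_t,\quad r\le\rho/2.
\end{equation}
Taking $t=m^{-1}(F(x))$, it also gives $m(|u(x)|)\le F(x)$ for a.e.\ $x\in B/2$.

For $y\in(B/4)\cap O_t$ let $d(y)=\operatorname{dist}(y,\R^n\setminus O_t)$. The choice of $A$ ensures $0<d(y)<\rho/24$. By Vitali's lemma there are disjoint balls $B_{d_i}(y_i)\subset B\cap O_t$, with $d_i=d(y_i)$, whose fivefold dilates cover $(B/4)\cap O_t$. Choose $x_i\notin O_t$ with $|x_i-y_i|=d_i$. Then $x_i\in B/2$, and the balls $B_{6d_i}(x_i)$ cover almost all of $(B/4)\cap\{|u|>t\}$.

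Apply \eqref{en} and \eqref{good} on each $B_{12d_i}(x_i)$ and add up. For $E(t)=\int_{B/4}G(|DT_tu|)\,dx$ and all $s>0$ we find
\[
\frac{E(t+s)-E(t)}s\le c\,m(t)\sum_id_i^n\le c\,m(t)\,|B\cap O_t|.
\]
So $E$ is locally Lipschitz on $[k_1,\infty)$, and by Fubini's theorem
\[
E(k)-E(k_1)\le c\int_B\int_0^{\min\{k,m^{-1}(F)\}}m(t)\,dt\,dx\le c\int_B\Psi(\min\{F,m(k)\})\,dx.\qedhere
\]
\end{proof}

\begin{prop}[Super-level set estimate]\label{p:level}
Suppose that, for some $k_0\ge0$ and $K_0\ge1$,
\begin{equation}\label{start2}
Y(k_0,B)\le\ve\la_0,\qquad\mu_B\le\ve\la_0,\qquad k_0\le\min\{m^{-1}(\la_0),\,K_0\rho\,\tau(\la_0)\}.
\end{equation}
Put $\widetilde F=2^nAF$. Then, for all $\la>0$,
\begin{equation}\label{level}
\big|(B/8)\cap\{h(|Du|)>\la\}\big|\le c(\text{data},K_0)\int_B\bigg(\frac{\Psi(\min\{\widetilde F,\la\})}{\Psi(\la)}\bigg)^{\chi}dx
\end{equation}
with $\chi=1$. Under {\rm(B)} this holds with some $\chi=\chi_0(\text{data})>1$.
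\end{prop}

\begin{proof}
Note that \eqref{start2} implies \eqref{start}, and that \eqref{level} is trivial for $\la<A\la_0$. Let $\la\ge A\la_0$ and put
\[
k=m^{-1}(\la),\qquad U=B/4,\qquad w=G(|DT_ku|)\one_U,\qquad H=\Psi(\min\{\widetilde F,\la\})\ge\Psi(A\la_0).
\]
At a.e.\ point of $U$ where $h(|Du|)>\la$, either $w>\Psi(\la)$ or $|u|>k$. In the latter case $H=\Psi(\la)$, by Lemma~\ref{lem:layer}. It is therefore enough to show that
\begin{equation}\label{goal}
\int_{U/2}\min\{w,\Psi(\la)\}^\chi\,dx\le c\int_BH^\chi\,dx.
\end{equation}

\noindent\textsc{Step 1. The case $\chi=1$.} Split $U$ according to whether $|u|$ lies in $[0,k_0]$, $(k_0,k_1]$ or $(k_1,k)$. Use, respectively, \eqref{cacc} with $\xi=0$, \eqref{en} and Lemma~\ref{lem:layer}. Since $G(k_0/\rho)\le K_0^{s_G}\Psi(\la_0)$ and $k_1\la_0\le\Psi(A\la_0)$, we get
\begin{equation}\label{wL1}
\fint_Uw\le c\,G(k_0/\rho)+ck_1\la_0+c\fint_BH\le c(K_0)\fint_BH.
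\end{equation}

\noindent\textsc{Step 2. A truncated reverse H\"older inequality.} Assume (B), and let $\vt\in(0,1)$ be as in Lemma~\ref{A:SP}. We claim that for every ball $B'=B_r(y)$ with $4B'\subset U$,
\begin{equation}\label{RH}
\min\Big\{\Psi(\la),\fint_{B'}w\Big\}\le c\Big(\fint_{4B'}w^\vt\Big)^{1/\vt}+c\fint_{4B'}H.
\end{equation}
This is clear if $\widetilde F\ge\la$ throughout $4B'$, so suppose otherwise. Set
\[
\la'=\max\Big\{A\la_0,\ \ve^{-1}\sup_{4r\le t\le\rho/2}\mu_{B_t(y)}\Big\},\qquad k'=m^{-1}(A\la').
\]
For $z\in4B'$ and $t\ge4r$ we have $B_t(y)\subset B_{2t}(z)$. Hence $A\la'\le\widetilde F$ on $4B'$. It follows that $A\la'<\la$, that $k'<k$, and that $\Psi(A\la')\le H$ on $4B'$.

Choose an integer $i\ge0$ with $t=2^i\cdot4r\in(\rho/4,\rho/2]$. Then $Y(m^{-1}(\la'),B_t(y))\le4^{n+1}\ve\la_0\le\ve\la'$. Applying Lemma~\ref{lem:step}(a) $i$ times, we see that \eqref{start} holds for the pair $(4B',\la')$. The function $F$ of this pair is at most $\widetilde F$ on $4B'$. Lemma~\ref{lem:layer} thus gives
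\[
\fint_{B'}G(|Du|)\one_{\{k'<|u|<k\}}\le c\fint_{4B'}H.
\]
Moreover $Z(k',2B')\le c\la'$. By \eqref{cacc} on $2B'$, with $\xi$ the mean of $T_{k'}u$, and by Lemma~\ref{A:SP},
\[
\fint_{B'}G(|DT_{k'}u|)\le c\Big(\fint_{2B'}w^\vt\Big)^{1/\vt}+c\,\Psi(A\la').
\]
Adding the last two estimates proves \eqref{RH}.

\smallskip
\noindent\textsc{Step 3. Self-improvement.} Let $w^*=(\MM w^\vt)^{1/\vt}$ and $W=\min\{w^*,\Psi(\la)\}$. Take a ball $B'$ with $8B'\subset U$. As in \cite{CR}, split $w^\vt$ into its parts inside and outside $2B'$. On $B'$, the maximal function of the outer part is at most $3^n\inf_{B'}\MM w^\vt$. For the inner part we use the boundedness of $\MM$ on $L^{1/\vt}$. Thus
\[
\fint_{B'}w^*\le c\fint_{2B'}w+c\inf_{B'}w^*.
\]
Also $(\fint_{8B'}w^\vt)^{1/\vt}\le c\inf_{B'}w^*$. Taking minima with $\Psi(\la)$ and using \eqref{RH} for $2B'$, we obtain
\[
\fint_{B'}W\le c\min\Big\{\Psi(\la),\fint_{2B'}w\Big\}+c\inf_{B'}W\le c\inf_{B'}W+c\fint_{8B'}H\le c\Big(\fint_{8B'}W^\vt\Big)^{1/\vt}+c\fint_{8B'}H.
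\]
Here $c$ depends only on the data. Lemma~\ref{A:Geh} provides $\chi_0>1$ with $\fint_{U/2}W^{\chi_0}\le c(\fint_UW)^{\chi_0}+c\fint_UH^{\chi_0}$. Finally, $W\ge\min\{w,\Psi(\la)\}$ a.e.\ and $\int_UW\le c\int_Uw$. So \eqref{goal} follows from \eqref{wL1} and Jensen's inequality.
\end{proof}

\begin{coro}\label{c:Lor}
Assume \eqref{start2} with $\la_0>\la_*$, and let $\chi$ be as in Proposition~\ref{p:level}. For $1<\gamma<\chi\gamma_0$ and $0<q\le\infty$,
\[
\|h(|Du|)\|_{L(\gamma,q)(B/8)}\le c\la_0|B|^{1/\gamma}+c\|\mu\|_{L(\gamma,q)(B)},\qquad c=c(\text{data},K_0,K,\gamma_0,\gamma,q).
\]
\end{coro}

\begin{proof}
By \eqref{ind}, the integrand in \eqref{level} is at most $K^\chi\min\{1,\widetilde F/\la\}^{\chi\gamma_0}$. With $\Phi(\la)=\la^\gamma|B\cap\{\widetilde F>\la\}|$, a dyadic decomposition gives
\[
\la^\gamma\big|(B/8)\cap\{h(|Du|)>\la\}\big|\le c\sum_{i\ge1}2^{-i(\chi\gamma_0-\gamma)}\Phi(2^{-i}\la).
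\]
The quasinorm of $L^{q/\gamma}(d\la/\la)$ is dilation invariant, and its power $\min\{1,q/\gamma\}$ is subadditive. Hence $\|h(|Du|)\|_{L(\gamma,q)(B/8)}\le c\|\widetilde F\|_{L(\gamma,q)(B)}$. It remains to use the boundedness of $\MM$ on $L(\gamma,q)$.
\end{proof}

\subsection{Preliminary Morrey estimates}

On small balls, the level $m^{-1}(\la_0)$ may be too high for \eqref{start2}. We find a lower one by combining both alternatives of Lemma~\ref{lem:step}.

\begin{prop}\label{p:Mor}
Let $\beta\ge\kappa$, with $\beta>\kappa$ if $\gamma_0=1$. Let $B_R(x)\Subset\Omega$ and $\Lambda>\la_*$. Put $r_i=2^{-i}R$, $B^i=B_{r_i}(x)$ and $\Lambda_i=2^{i\beta}\Lambda$. Suppose that
\[
Y(0,B^0)\le\ve\Lambda,\qquad P_{B^0}\big(|u|>R\tau(\Lambda)\big)\le\delta,\qquad\mu_{B^i}\le\ve\Lambda_i\quad\text{for all }i\ge0.
\]
Then for every $j\ge0$, condition \eqref{start2} holds with $B=B^j$, $\la_0=\Lambda_j$, some $k_0$, and $K_0=K_0(s_G,\beta,\kappa,\gamma_0,K)$.
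\end{prop}

\begin{proof}
Fix $j$, and put $T=Kr_j\tau(\Lambda_j)$ and $\sigma_i=m^{-1}(\Lambda_i)$. By \eqref{ind},
\begin{equation}\label{Ti}
r_i\tau(\Lambda_i)\le2^{-(j-i)(\beta/\kappa-1)}T\le T\qquad\text{for }i\le j.
\end{equation}
Define $l_0=T$ and $l_{i+1}=l_i+d_i$, where $d_i=0$ if $\sigma_i\le T$, and $d_i=r_ig^{-1}(r_i\Lambda_i)$ otherwise. Use Lemma~\ref{lem:step}(a) in the first case and Lemma~\ref{lem:step}(b) in the second. By induction, $Y(l_i,B^i)\le\ve\Lambda_i$ and $P_{B^i}(|u|>l_i)\le\delta$ for all $i\le j$.

Let $i<j$ and $\sigma_i>T$. By \eqref{Ti}, $g(\tau(\Lambda_i))=\Lambda_i\sigma_i/\tau(\Lambda_i)\ge r_i\Lambda_i\sigma_i/T$. So \eqref{doub} and \eqref{Ti} give
\[
d_i\le r_i\tau(\Lambda_i)\Big(\frac T{\sigma_i}\Big)^{\frac1{s_G-1}}\le T\,2^{-(j-i)(\beta/\kappa-1)}\Big(\frac T{\sigma_i}\Big)^{\frac1{s_G-1}}.
\]
If $i_0$ is the first index with $\sigma_{i_0}>T$, then \eqref{ind} gives $T/\sigma_i\le K2^{-(i-i_0)\beta(\gamma_0-1)}$ for $i\ge i_0$. Since $\beta>\kappa$ or $\gamma_0>1$, a geometric series bounds $\sum_{i<j}d_i$, and $l_j\le cT$.

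On the other hand, $j$ applications of Lemma~\ref{lem:step}(a) with the fixed value $\la=\Lambda_j$ give $Y(\sigma_j,B^j)\le\ve\Lambda_j$. Hence $k_0=\min\{l_j,\sigma_j\}$ has the required properties.
\end{proof}

\subsection{Comparison estimates}

Here we assume (R). For the operators treated in \cite{KuMi,Bar}, Proposition~\ref{p:Lip} below follows from the Riesz potential estimates proved there. We give a direct Campanato-type argument, which covers all $1<i_G\le s_G<\infty$. As in \cite{NP,DZ}, the excess is measured by a mean that may be weaker than the $L^1$ one.

Fix $x\in\Omega$. For $B_r=B_r(x)\Subset\Omega$ put
\[
\phi(r)=\av{Du}_{B_r},\qquad\psi(r)=\inf_{\xi\in\R^n}\av{Du-\xi}_{B_r},\qquad
\mathcal D(r)=g^{-1}\bigg(r\,\frac{|\mu|(\overline{B_r})}{|B_r|}+r\fint_{B_r}|b(y,u)|\,dy\bigg).
\]

\begin{lem}\label{lem:comp}
Let $N_1=N(N+2)$. For $0<\zeta\le1/4$,
\begin{equation}\label{decay}
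\phi(\zeta r)\le c\,\phi(r)+c\,\zeta^{-N_1}\mathcal D(r),\qquad\psi(\zeta r)\le c\,\zeta^\alpha\phi(r)+c\,\zeta^{-N_1}\mathcal D(r).
\end{equation}
\end{lem}

\begin{proof}
Fix a number $\mathcal D>\mathcal D(r)$. For large $j$ we have $r\fint_{B_r}|f_j-b(y,u_j)|\le g(\mathcal D)$. Also $\av{Du_j-Du}_{B_r}\to0$, by Vitali's convergence theorem. In view of \eqref{means}, it suffices to prove \eqref{decay} for such $u_j$, with $\mathcal D$ in place of $\mathcal D(r)$. We drop the index $j$.

Let $v\in u+W_0^{1,G}(B_r)$ solve $\dv a(y,Dv)=0$; it exists by the theory of monotone operators. Put $z=u-v$. For an interval $I$ of length $s$, testing both equations with $\int_0^z\one_I$ gives
\begin{equation}\label{VI}
\nu\fint_{B_r}V(Du,Dv)\one_{\{z\in I\}}\le\frac sr\,g(\mathcal D).
\end{equation}

Let $r/2\le\vr\le3r/4$, $S(\vr)=\sup_{B_\vr}|Dv|<\infty$ and $0<\eta\le1$. At points of $B_\vr$ where $|Dz|>\eta S(\vr)$, we have $|Dz|\le|Du|+|Dv|\le3|Dz|/\eta$. Hence
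\[
G(|Dz|)\le G(\eta S(\vr))+3\eta^{-1}V(Du,Dv)\qquad\text{in }B_\vr.
\]
Let $\bar z$ be a median of $z$ on $B_\vr$. By the last inequality and \eqref{VI}, both functions $(z-\bar z)_\pm$ satisfy the hypotheses of Lemma~\ref{lem:sob} on $B_\vr$, with $t_0=c(\eta S(\vr)+\eta^{-N}\mathcal D)$. Here we use that $G(t_0)\le sg(t_0)/\vr$ for $s\ge\vr t_0$. Therefore
\begin{equation}\label{Dz}
\av{Du-Dv}_{B_\vr}\le c\,\eta S(\vr)+c\,\eta^{-N}\mathcal D.
\end{equation}

Next we bound $S(r/2)$. Let $r/2\le\vr'<\vr$, $d=\vr-\vr'$ and $y\in B_{\vr'}$. Fix $\zeta_0\in(0,1)$ with $L\zeta_0^\alpha\le1/4$. By \eqref{osc} on $B_d(y)$, \eqref{means} and \eqref{Dz},
\[
|Dv(y)|\le\tfrac14S(\vr)+\av{Dv}_{B_{\zeta_0d}(y)}\le\tfrac14S(\vr)+c_1(r/d)^N\big(\phi(r)+\eta S(\vr)+\eta^{-N}\mathcal D\big),
\]
where $c_1\ge1$. The choice $\eta=(d/r)^N/(4c_1)$ gives
\[
S(\vr')\le\tfrac12S(\vr)+c(r/d)^{N(N+1)}(\phi(r)+\mathcal D).
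\]
By Lemma~\ref{A:abs}, $S(r/2)\le c(\phi(r)+\mathcal D)$.

Finally, use \eqref{Dz} with $\vr=r/2$ and $\eta=\zeta^{N+1}$. Together with \eqref{means}, this gives
\[
\av{Du-Dv}_{B_{\zeta r}}\le c\,\zeta\phi(r)+c\,\zeta^{-N_1}\mathcal D.
\]
On $B_{\zeta r}$ we have $|Dv|\le S(r/2)$ and $|Dv-Dv(x)|\le c\zeta^\alpha S(r/2)$. Both estimates in \eqref{decay} follow.
\end{proof}

\begin{prop}\label{p:Lip}
Let $x$ be a Lebesgue point of $g(|Du|)$, let $B_\rho(x)\Subset\Omega$ and $t>0$. Put $\beta=1/(s_G-1)$. If $\phi(\rho)\le t$ and $\mathcal D(s\rho)\le s^\beta t$ for $0<s\le1$, then $|Du(x)|\le ct$.
\end{prop}

\begin{proof}
Put $\omega=\beta/(2N_1)$ and $e=\alpha\omega/2$. In the first inequality of \eqref{decay}, fix $\zeta$ so small that $2c\le\zeta^{-e}$. Iterating, and using \eqref{means} for intermediate radii, we get $\phi(s\rho)\le cs^{-e}t$ for $0<s\le1$.

Now use the second inequality with $r=s\rho$ and $\zeta=s^\omega/4$:
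\[
\psi\big(s^{1+\omega}\rho/4\big)\le c\big(s^{\alpha\omega/2}+s^{\beta/2}\big)t.
\]
So there are $\omega'=\omega'(\text{data})>0$ and vectors $\xi_i$, $i\ge2$, with $\av{Du-\xi_i}_{B_{2^{-i}\rho}}\le c2^{-i\omega'}t$. By \eqref{means}, $|\xi_2|\le ct$ and $|\xi_{i+1}-\xi_i|\le c2^{-i\omega'}t$. Thus $|\xi_i|\le ct$ and $\phi(2^{-i}\rho)\le ct$ for all $i\ge2$. Let $i\to\infty$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{t:u}]
Let $u$ be approximately continuous at $x$. Take any $\la>\ve^{-1}\big(\MM_R\mu(x)+Y(0,B_R(x))\big)$ and put $k=m^{-1}(\la)$. Corollary~\ref{cor} gives $m(|u(x)|)\le\la$. Under (B), the same corollary and \eqref{en} give
\begin{equation}\label{bavg}
\fint_{B_{r/2}(x)}|b(y,u)|\,dy\le Lm(k)+cZ(k,B_r(x))\le c\la\qquad\text{for }r\le R.
\end{equation}
This proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Du}]
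Let $x$ be a Lebesgue point of $g(|Du|)$, and centre all balls at $x$. Put $t_0=\av{Du}_{B_R}$ and take any $\la>c_*(\MM_R\mu(x)+h(t_0))$. Set
\[
k=m^{-1}(\la),\qquad t=\tau(\la),\qquad\ell=k/t,\qquad\text{so that}\quad G(t)=k\la,\quad g(t)=\ell\la.
\]
By \eqref{doub}, we can fix $c_*=c_*(\text{data})$ so that $\MM_R\mu(x)\le\ve\la$ and $g(t_0)\le\ve g(t)$. We claim that, with $\rho=\min\{R,\ell\}/2$,
\begin{equation}\label{claim}
\phi(\rho)\le ct,\qquad\MM_R\mu(x)+\MM_{R/2}\big(b(\cdot,u)\big)(x)\le c\,g(t)/\rho.
\end{equation}

\emph{Case $R\le\ell$.} Here $\phi(\rho)\le ct_0\le ct$. Moreover $\la\le g(t)/R$ and $Y(0,B_R)\le\ve g(t)/R$. So \eqref{bavg} holds with $g(t)/R$ in place of $\la$, which gives \eqref{claim}.

\emph{Case $R>\ell$.} Here $Y(k,B_R)\le\ve g(t)/\ell=\ve\la$. Corollary~\ref{cor} gives $Z(k,B_r)\le c\la$ for all $r\le R$. Hence \eqref{bavg} holds, and with it the second bound in \eqref{claim}. By \eqref{cacc} on $B_\ell$,
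\[
\fint_{B_\rho}G(|DT_ku|)\le c\,G(k/\ell)+ck\la\le c\,G(t).
\]
Since $g(s)\le g(t)+G(s)/t$ for all $s\ge0$, we conclude that
\[
\fint_{B_\rho}g(|Du|)\le g(t)+\frac1t\fint_{B_\rho}G(|DT_ku|)+\rho\,Y(k,B_\rho)\le c\,g(t).
\]

This proves \eqref{claim}. By \eqref{doub} it follows that $\mathcal D(s\rho)\le cs^{1/(s_G-1)}t$ for $0<s\le1$. Proposition~\ref{p:Lip} gives $|Du(x)|\le ct$, and so $h(|Du(x)|)\le c\la$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LM}]
Write $\beta=\theta/\gamma$ and $\|\mu\|=\|\mu\|_{L^\theta(\gamma,q)(B_{2R})}$, and let $f=\one_{B_{2R}}\mu$. Fix $x\in B_R$. By H\"older's inequality in Lorentz spaces,
\begin{equation}\label{dens}
\fint_{B_r(x)}|f|\,dy\le cr^{-\beta}\|\mu\|\qquad\text{for all }r>0.
\end{equation}

\emph{Cases {\rm(i)} and {\rm(ii)}.} Take any $\Lambda>c_*(R^{-\beta}\|\mu\|+\mathcal E)$. By Chebyshev's inequality and \eqref{doub},
\[
P_{B_R(x)}\big(|u|>R\tau(\Lambda)\big)\le\frac{2^ng(\av{u/R}_{B_{2R}})}{g(\tau(\Lambda))}\le2^nc_*^{-(i_G-1)/s_G}.
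\]
Together with \eqref{dens}, this shows that Proposition~\ref{p:Mor} applies if $c_*$ is large. We use Corollary~\ref{c:Lor}, with $\chi=1$ in case (i) and $\chi=\chi_0$ in case (ii). For every $j\ge0$,
\[
r_j^{\frac{\theta-n}\gamma}\|h(|Du|)\|_{L(\gamma,q)(B^j/8)}\le c\,r_j^\beta\Lambda_j+c\|\mu\|\le cR^\beta\Lambda.
\]
This controls all balls centred in $B_R$ of radius at most $R/8$. For larger radii, cover $B_R$ by $c(n)$ such balls of radius $R/8$ and use $\theta\le n$. This proves \eqref{LM}.

\emph{Case {\rm(iii)}.} By Theorem~\ref{t:Du}, $h(|Du|)\le c\,\MM f+c\,\mathcal E$ a.e.\ in $B_R$. On $B=B_r(x)$, \eqref{dens} gives $\MM f\le\MM(\one_{2B}f)+cr^{-\beta}\|\mu\|$. The boundedness of $\MM$ on $L(\gamma,q)$ then yields $r^{(\theta-n)/\gamma}\|\MM f\|_{L(\gamma,q)(B)}\le c\|\mu\|$, and \eqref{LM} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
(i) We concentrate the absorption on small balls of the critical size of Cioranescu and Murat \cite{CM}. For small $d>0$ put $\epsilon=d^{n/(n-p)}\le d/2$, so that $d^n=\epsilon^{n-p}$. Let $W$ be the radial non-increasing $C^1$ function which vanishes outside $B_d$ and satisfies
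\[
r^{n-1}|W'(r)|^{p-1}=d^n\min\{1,r/\epsilon\}^n-r^n\qquad(0<r<d).
\]
Then $-\Delta_pW=n\epsilon^{-p}\one_{B_\epsilon}-n\one_{B_d}$. For $r<\epsilon$ we have $|W'|^{p-1}=r(\epsilon^{-p}-1)$, so $|DW|\ge1/(c\epsilon)$ on $B_\epsilon\setminus B_{\epsilon/2}$. Furthermore,
\[
0\le W\le1+\int_\epsilon^\infty(\epsilon^{n-p}r^{1-n})^{\frac1{p-1}}dr=\frac{n-1}{n-p}=:c_0,\qquad\int|DW|^p\le c_0n\epsilon^{-p}|B_\epsilon|=c_0n|B_d|.
\]

Let $\Omega$ be a ball containing the closed unit cube. For large $j$, choose disjoint slabs of the cube of thickness $j^{-2}$. In the $j$-th slab place disjoint balls of radius $2^{-j}$, their number being comparable to $j^{-2}2^{jn}$. List all these balls as $B_{d_i}(x_i)$, with corresponding $\epsilon_i$ and $W_i$, and set
\[
u=1+c_0-\sum_iW_i(\cdot-x_i),\qquad\omega=1+nu^{-m_0}\sum_i\epsilon_i^{-p}\one_{B_{\epsilon_i}(x_i)}.
\]
Then $1\le u\le1+c_0$. Since $\sum_id_i^n<\infty$, we have $u\in W^{1,p}(\Omega)$ and $\omega\in L^1(\Omega)$. In the weak sense,
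\[
-\Delta_pu+\omega u^{m_0}=u^{m_0}+n\sum_i\one_{B_{d_i}(x_i)}\in L^\infty(\Omega).
\]

For every $t>p$, the integral of $|Du|^t$ over the cube is at least a constant times
\[
\sum_id_i^n\epsilon_i^{p-t}\approx\sum_jj^{-2}\,2^{jn(t-p)/(n-p)}=\infty.
\]
So $|Du|^\kappa$ is not locally in $L(\gamma,\infty)$ if $\kappa\gamma>p$, that is, if $\gamma>\gamma_0$. Also,
\[
\epsilon_i^{\frac{\theta-n}\gamma}\big\||Du|^\kappa\big\|_{L(\gamma,\infty)(B_{\epsilon_i}(x_i))}\ge c^{-1}\epsilon_i^{\theta/\gamma-\kappa},
\]
which is unbounded if $\theta<\kappa\gamma$.

(ii) We use Meyers' example \cite{Mey} in $\Omega=B_1$. Let $x'=(x_1,x_2,0,\dots,0)$ and $0<s<1$, and put
\[
u=|x'|^{s-1}x_1,\qquad\mathcal A=I+(s^{-2}-1)\frac{x'\otimes x'}{|x'|^2}.
\]
Then $u\in W^{1,2}\cap L^\infty$ and $\dv(\mathcal ADu)=0$. So $u$ solves the equation with the bounded datum $\mu=|u|^{m_0-1}u$. Since $|Du|\approx|x'|^{s-1}$, local membership of $|Du|^\kappa$ in $L^\theta(\gamma,\infty)$ forces $(1-s)\kappa\gamma\le\min\{2,\theta\}$. This fails for small $s$.
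\end{proof}

\subsection{Remarks}

\begin{rem}[Comparison with \cite{C2}]\label{r:comp}
The assumptions of \cite{C2} imply (A), once $m$ is multiplied by a constant. If $s_m<\infty$, then $M(k)\le km(k)\le(s_m+1)M(k)$. Taking $M(k)=G(t)$ gives $G\le\Psi\circ g_m\le(s_m+1)G$, whence $h\le g_m\le(s_m+1)h$. Next, \eqref{old} implies
\[
\gamma<1+\frac1{s_m}=\gamma_0\qquad\text{and}\qquad\frac\theta\gamma\ge1+\frac{\theta(s_G-1)}{i_G}\ge s_G>\kappa.
\]
So Theorem~\ref{t:LM}(i) contains \eqref{impl} in the whole range \eqref{old}. The local term $\mathcal E$ in \eqref{LM} is not the one displayed in \cite{C2}: in cases (i) and (ii) it also involves $u$. The endpoint $\gamma=\gamma_0$ is included under (B), but we do not decide it under (A) alone.
\end{rem}

\begin{rem}[The function $h$ is optimal]
Consider \eqref{model} in $\R^n$ with $\omega_1=\omega_2=1$, $0<i_{G'}\le s_{G'}<\infty$ and any $m$. Given $\la>0$, put $t=\tau(\la)$, $\ell=m^{-1}(\la)/t$ and
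\[
u(x)=\int_{|x_1|}^\infty(G')^{-1}\big(\la\min\{s,\ell-s\}_+\big)\,ds.
\]
Since $\la\ell=g(t)$, we have $t/c\le\max|Du|\le t$ and $0\le u\le m^{-1}(\la)$. The corresponding datum satisfies $|\mu|\le2\la$. Also $\av{Du}_{B_R(x)}\to0$ as $R\to\infty$. Suppose that Theorem~\ref{t:Du} holds with another increasing homeomorphism $\tilde h$ in place of $h$. Then $\tilde h(\tau(\la)/c)\le c\la$ for all $\la>0$, and \eqref{doub} gives $\tilde h\le ch$.
\end{rem}

\begin{rem}
Theorems~\ref{t:u} and~\ref{t:Du} transfer any mapping property of $\MM$ to the equation. Under (B) and (R), for example, $\mu\in L^\gamma_w$ with a Muckenhoupt weight $w\in A_\gamma$ gives $h(|Du|)\in L^\gamma_w$ locally. An arbitrary measure $\mu$ gives $h(|Du|)\in L(1,\infty)$ locally.
\end{rem}

\appendix
\section{Appendix}

\subsection{Function spaces}\label{app:spaces}

The space $W^{1,G}$ consists of the weakly differentiable $v$ with $G(|v|)+G(|Dv|)\in L^1$. Under (A) it is reflexive. For $1\le\gamma<\infty$, $0<q\le\infty$ and $0\le\theta\le n$, the Lorentz and Lorentz--Morrey quasinorms on an open set $U$ are
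\begin{align*}
\|f\|_{L(\gamma,q)(U)}&=\Big\|\la\,|U\cap\{|f|>\la\}|^{1/\gamma}\Big\|_{L^q((0,\infty),\,d\la/\la)},\\
\|f\|_{L^\theta(\gamma,q)(U)}&=\sup_{x\in U,\ r>0}r^{\frac{\theta-n}\gamma}\|f\|_{L(\gamma,q)(B_r(x)\cap U)}.
\end{align*}

\subsection{Basic tools}

The operator $\MM$ is of weak type $(1,1)$ on finite measures. It is bounded on $L(\gamma,q)(\R^n)$ for $1<\gamma<\infty$ and $0<q\le\infty$.

\begin{lem}[{\cite[Theorem 7]{DE}}]\label{A:SP}
There are $\vt\in(0,1)$ and $c$, depending on $n,i_G,s_G$, such that every $v\in W^{1,G}(B_r)$ with mean value $\bar v$ satisfies
\[
\fint_{B_r}G\Big(\frac{|v-\bar v|}r\Big)dx\le c\Big(\fint_{B_r}G(|Dv|)^\vt\,dx\Big)^{1/\vt}.
\]
\end{lem}

\begin{lem}[{Gehring's lemma, \cite[Section 6.4]{Giu}}]\label{A:Geh}
Let $W,H\ge0$ be bounded and measurable on a ball $U$, and let $0<\vt<1$. Suppose that
\[
\fint_BW\le c_1\Big(\fint_{8B}W^\vt\Big)^{1/\vt}+c_1\fint_{8B}H\qquad\text{whenever }8B\subset U.
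\]
Then there are $\chi_0>1$ and $c$, depending on $n,\vt,c_1$, such that $\fint_{U/2}W^{\chi_0}\le c(\fint_UW)^{\chi_0}+c\fint_UH^{\chi_0}$.
\end{lem}

The usual statement has dilation factor $2$; the version above reduces to it by a finite covering.

\begin{lem}[{\cite[Lemma 6.1]{Giu}}]\label{A:abs}
Let $S\ge0$ be bounded on $[r/2,3r/4]$, and let $\mathcal B\ge0$, $\beta>0$. If $S(\vr')\le\frac12S(\vr)+\mathcal B(\vr-\vr')^{-\beta}$ for all $\vr'<\vr$ in this interval, then $S(r/2)\le c(\beta)\mathcal Br^{-\beta}$.
\end{lem}

\end{document}
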